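\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\N}{\mathcal{N}}

\title{Rank rigidity for $C(4)$--$T(4)$ small cancellation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove a rank rigidity theorem for $C(4)$--$T(4)$ polygonal complexes which need not be locally finite. As a first application, a finitely generated $C(4)$--$T(4)$ group is virtually cyclic, is acylindrically hyperbolic, or acts geometrically on a product of two trees. In particular, it is acylindrically hyperbolic as soon as it has infinitely many relations. A second application concerns $C(4)$--$T(4)$ quotients of free products.
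\end{abstract}

\tableofcontents

\section{Introduction}

Small cancellation conditions are combinatorial forms of curvature bounds. When the bound is strictly negative, the group is expected to keep some hyperbolicity even if it has infinitely many relations. Thus Gruber and Sisto \cite{GS} showed that infinitely presented $C(7)$ groups are acylindrically hyperbolic. Genevois \cite{Gen} obtained the same conclusion for infinitely presented $C'(1/4)$--$T(4)$ groups, and for $C'(1/4)$--$T(4)$ quotients of free products which are not virtually cyclic, by coning-off a CAT(0) cube complex.

In this article, we replace $C'(1/4)$ with $C(4)$, the weakest condition which gives nonpositive curvature in the presence of $T(4)$. Exceptions now have to be allowed. Products of two free groups satisfy $C(4)$--$T(4)$, and so do other lattices in products of trees \cite{BM,Wise}. We prove that there are no further exceptions. (Finite groups are regarded as virtually cyclic.)

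\begin{thm}\label{groups}
Let $G=\langle S \mid R\rangle$ be a $C(4)$--$T(4)$ presentation, with $S$ finite and $R$ arbitrary. Exactly one of the following holds:
\begin{itemize}
\item[(i)] $G$ is virtually cyclic;
\item[(ii)] $G$ is acylindrically hyperbolic;
\item[(iii)] $G$ acts geometrically on a product of two unbounded locally finite trees.
\end{itemize}
\end{thm}

\begin{cor}\label{infinite}
If moreover $R$ is infinite, then $G$ is acylindrically hyperbolic.
\end{cor}

For instance, $G$ is SQ-universal outside the cases (i) and (iii), by \cite{DGO}. Theorem \ref{groups} comes from a statement about actions, in which vertex-stabilisers may be infinite and polygons may fall into infinitely many orbits.

\begin{thm}\label{actions}
Let $G$ act on a simply connected $C(4)$--$T(4)$ polygonal complex $X$ with finite edge-stabilisers, with finitely many orbits of edges, and without fixing a vertex. If $G$ is neither virtually cyclic nor acylindrically hyperbolic, then $X$ does not satisfy $C(5)$, and $G$ acts on a product of two unbounded trees with finite edge-stabilisers and finitely many orbits of edges. Every infinite vertex-stabiliser of this new action is a vertex-stabiliser of $X$.
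\end{thm}

This applies to free products. As in the argument of \cite{Gen}, the small cancellation conditions are read in a Bass--Serre tree; see Section \ref{applications} for the definition.

\begin{thm}\label{freeproducts}
Let $Q$ be a $C(4)$--$T(4)$ quotient of a free product $G_1\ast\cdots\ast G_n$ of arbitrary groups, and suppose that no factor maps onto $Q$. Then $Q$ is virtually cyclic, is acylindrically hyperbolic, or acts on a product of two unbounded trees with finite edge-stabilisers and finitely many orbits of edges. Under the condition $C(5)$--$T(4)$, one of the first two cases holds.
\end{thm}

Notice that $C'(1/4)$ implies $C(5)$. On the other hand, the criterion of \cite{Gen} for actions on $C'(1/4)$--$T(4)$ complexes allows infinitely many orbits of edges, a situation we do not treat.

The proofs use the \emph{cone-off} $Y$ of $X$ over its pieces, in which two vertices are adjacent when they belong to a common piece. We first reduce to the case where $X$ is \emph{essential}, meaning that every vertex of every link has at least two neighbours. Our main geometric result is then:

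\begin{thm}\label{rank}
Let $G$ act on an essential simply connected $C(4)$--$T(4)$ polygonal complex $X$ with finite edge-stabilisers and finitely many orbits of edges. Suppose that no element of $G$ is a loxodromic WPD isometry of $Y$ with contracting orbits. Then the boundary of every polygon is a concatenation of four pieces, and
\begin{itemize}
\item either $X$ is a product of two unbounded trees;
\item or $G$ acts geometrically on the product of an unbounded locally finite tree with a simplicial line.
\end{itemize}
\end{thm}

For CAT(0) square complexes, such a dichotomy is due to Ballmann and Brin \cite{BB} and to Caprace and Sageev \cite{CS}; see also \cite{CM} for actions which are not proper. Rank rigidity for CAT(0) spaces, recently announced in general \cite{RR}, does not apply here, because a $C(4)$--$T(4)$ complex need not carry an invariant CAT(0) metric \cite{Duda}. For finite $C(4)$--$T(4)$ presentations, the closest result is the weak rank rigidity theorem of Dru\c{t}u, Spriano and Zbinden \cite{DSZ}: the group is virtually cyclic, is acylindrically hyperbolic, or has linear divergence. Theorem \ref{groups} identifies the groups in the last case and removes finite presentability. It does not extend to the larger class of Helly groups, which contains uniform lattices in buildings of type $\widetilde{C}_2$ \cite{Helly}.

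\medskip
The plan is the following. Section \ref{prelim} recalls the tools we need and gives the reduction to essential complexes. In Section \ref{contracting}, we define paths called barriers, and show that a periodic barrier produces a contracting WPD isometry. Section \ref{recurrence} contains a combinatorial substitute for the recurrence of the geodesic flow used in \cite{BB}, which serves in Section \ref{barriers} to construct periodic barriers. Theorem \ref{rank} is proved in Section \ref{rigidity}, and the other statements in Section \ref{applications}.

\section{Preliminaries}\label{prelim}

A \emph{polygonal complex} is a combinatorial 2-complex whose closed 2-cells, the \emph{polygons}, are embedded and have distinct boundaries. Paths are edge-paths, and $\bar\alpha$ denotes the reverse of $\alpha$. An \emph{arc} of a polygon is an embedded path in its boundary with distinct endpoints. A \emph{piece} is an arc of two distinct polygons. The \emph{link} of a vertex $v$ is the graph, without multiple edges, whose vertices are the ends of edges at $v$, two of them being \emph{adjacent} if they are consecutive in some polygon. The complex satisfies $C(p)$ if the boundary of a polygon is never a concatenation of fewer than $p$ pieces, and $T(4)$ if links contain no triangle.

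\begin{prop}\label{hoda}\emph{\cite[Section 3]{Hoda}}
In a simply connected $C(4)$--$T(4)$ polygonal complex, the intersection of two polygons is empty or connected. If every edge lies in a polygon, then the incidence graph between vertices and polygons is modular, i.e., any three of its vertices have a median.
\end{prop}

It is also shown there that the embeddedness of the 2-cells is automatic in a simply connected complex satisfying $C(4)$--$T(4)$ in the general sense of \cite{MW}. We use the first assertion of Proposition \ref{hoda} without further mention.

\begin{lemma}\label{stab}
Let $G$ act with finite edge-stabilisers on a simply connected $C(4)$--$T(4)$ polygonal complex in which every edge lies in a polygon. Two distinct vertices $x,y$ have a finite common stabiliser.
\end{lemma}

\noindent\textbf{Proof.} Consider the polygons containing $x$ which are closer to $y$ than $x$ is, in the incidence graph. For two such polygons $F \neq F'$, a median of $F,F',y$ is a common vertex different from $x$, so $F$ and $F'$ share an edge at $x$. These polygons therefore define pairwise intersecting edges of the link of $x$. By $T(4)$, they all have one or two edges at $x$ in common. This set of edges is preserved by $\mathrm{stab}(x)\cap\mathrm{stab}(y)$. $\square$

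\paragraph{Disc diagrams.}
We refer to \cite{MW} for disc diagrams, whose 2-cells we call \emph{faces}. By a \emph{disc} we mean a diagram which is homeomorphic to a disc and has least area for its boundary path. Every simple loop bounds a disc, and two faces of a disc sharing an edge map to distinct polygons.

A \emph{marking} of a disc selects, in each face, some vertices called its \emph{bends}. We require that the bends cut the boundary of each face into paths mapping to pieces, called \emph{sides}, and that an interior vertex is a bend of a face containing it if and only if its degree is at least three. The angle of a face is $1$ at a bend and $2$ at its other vertices. The \emph{curvature} of a face is $4$ minus its number of bends. The curvature of an interior (resp. boundary) vertex is $4$ (resp. $2$) minus the sum of the angles there. The combinatorial Gauss--Bonnet formula \cite[Theorem 4.6]{MW} and the small cancellation conditions give:

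\begin{fact}\label{GB}
The total curvature of a marked disc is $4$. Faces and interior vertices have nonpositive curvature.
\end{fact}

A marking is \emph{standard} if every vertex of degree at least three is a bend of all the faces containing it. Only the bends at boundary vertices of degree two then remain to be chosen. They have curvature $1$, and all other vertices have nonpositive curvature; a boundary vertex of degree $n\geq3$ has curvature $3-n$. Notice that $n\neq 3$ if the two boundary edges map to adjacent edges of a link, by $T(4)$.

Along a boundary path made of $k$ pieces, we choose such bends only at the endpoints of these pieces, so that the vertices of the path have total curvature at most $k+1$. No such bend is needed inside a boundary path mapping to an arc of a polygon $E$, provided that no face along it maps to $E$.

\paragraph{Essential complexes.}
A polygonal complex with at least one edge is \emph{essential} if every vertex of every link has degree at least two. The following reduction is an equivariant form of Whitehead's moves.

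\begin{prop}\label{reduction}
Let $G$ and $X$ be as in Theorem \ref{actions}, with $X$ satisfying $C(p)$ for some $p\geq4$, and with $G$ neither virtually cyclic nor acylindrically hyperbolic. Then $G$ acts on an essential simply connected $C(p)$--$T(4)$ polygonal complex, with finite edge-stabilisers and finitely many orbits of edges, so that every infinite vertex-stabiliser is a vertex-stabiliser of $X$.
\end{prop}

\noindent\textbf{Proof.} Consider the actions without inversions which have all the required properties except essentiality. A subdivision of $X$ provides one, and none has a global fixed vertex. Choose one, on a complex $Z$, with the fewest orbits of edges.

Observe that $G$ fixes a vertex whenever it acts on a tree without inversions, with finite edge-stabilisers and finitely many orbits of edges. Indeed, such an action is acylindrical, so it is elliptic by \cite[Theorem 1.1]{Osin}. We deduce two properties.
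\begin{itemize}
\item[(a)] Every edge lies in a polygon. Otherwise, its orbit cuts $Z$ into a tree of simply connected subcomplexes. One of them is $G$-invariant, and it has fewer orbits of edges.
\item[(b)] If a component of a link is a single edge, then it is the whole link. Otherwise, detach each translate of this component from its vertex, and join it back by a new edge. As in (a), one of the subcomplexes cut out by the new edges is $G$-invariant. It is a proper subcomplex of $Z$, with fewer orbits of edges.
\end{itemize}

Suppose that an oriented edge $e$ is followed by the same edge $s$ in all the polygons containing it, and that $s$ is not a translate of $e$ or $\bar e$. We \emph{slide} $e$: equivariantly, we move its terminal endpoint to that of $s$, and replace $es$ with the new edge in the boundaries of polygons. Sending the new edge to $es$ gives a homotopy equivalence onto $Z$ which is a homeomorphism on each polygon, sends pieces to pieces, and induces graph homomorphisms between links. So all our hypotheses are preserved, as is the number of orbits of edges.

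A sequence of slides must terminate. Otherwise, from some time on, only orbits which are slid infinitely often are slid. Take a polygon containing an edge of such an orbit. Any slide which modifies this polygon shortens it, and leaves in it an edge of such an orbit. So it would be shortened infinitely often.

Thus we may suppose that no slide is possible. If an edge $e$ has a unique neighbour $s$ in the link of $v$, then $s=he$ for some $h\in G$, as unoriented edges. The sets of polygons containing $e,he,h^2e,\ldots$ are non-empty and increasing. As polygons are finite, $h^ne=e$ for some $n \geq 1$, so these sets are equal. Hence $\{e,s\}$ is a component of the link, and $v$ has valence two by (b). Since $G$ is infinite, $Z$ is not a single polygon, and erasing the vertices of valence two yields an essential complex. $\square$

\medskip
\emph{From now on, and until the end of Section \ref{rigidity}, $X$ is an essential simply connected $C(4)$--$T(4)$ polygonal complex on which $G$ acts with finite edge-stabilisers and finitely many orbits of edges.} Every edge is then a piece, and in a link every vertex is non-adjacent to some other vertex. We denote by $d$ the distance in the cone-off $Y$.

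\begin{definition}
A \emph{turn} is a path $eu$ of length two with $u\neq\bar e$. It is a \emph{corner} if it lies in a polygon, and is \emph{straight} otherwise. A corner is \emph{multiple} if it is a piece, and \emph{simple} otherwise. A simple corner is \emph{sharp} if the complementary arc in its polygon is a concatenation of two pieces, and \emph{blunt} otherwise.
\end{definition}

By essentiality, for every corner $eu$ some polygon contains $e$ but not $u$. In particular, each edge of a multiple corner lies in at least three polygons.

\section{Contracting isometries of the cone-off}\label{contracting}

We first define a quantity which bounds the curvature that a disc may have along a given path. A \emph{segment} is an arc which is a concatenation of at most two pieces. A path $\gamma$ is \emph{admissible} if it is a concatenation of segments meeting at straight turns. Fix a set $\N$ of polygons which contains the polygon of every segment of $\gamma$ that is not a piece.

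\begin{definition}
A \emph{lining} of $\gamma$ consists of a decomposition $\gamma=T_1\cdots T_n$ into non-trivial subpaths, the \emph{tiles}, of polygons $E_i\supset T_i$, and of a choice of some junctions between consecutive tiles, the \emph{hinges}. The junction between $T_i$ and $T_{i+1}$ may be a hinge only if the turn there is straight and $E_i,E_{i+1}$ share an edge at this vertex. The piece $E_i\cap E_{i+1}$, which starts at this vertex, is then the \emph{rung} of the hinge.

The \emph{weight} of the lining is the sum of the following terms.
\begin{itemize}
\item A hinge has weight $0$, and any other junction has weight $-1$.
\item If $E_i\in\N$, then $T_i$ has weight $3-q$. Here $q$ is the least number of pieces in a decomposition of the complementary arc of $T_i$ in $E_i$, where a piece ending at a hinge of $T_i$ is required to lie in its rung.
\item If $E_i\notin\N$, then $T_i$ is a piece. It has weight $-1$ if it is hinged to a polygon of $\N$ along a rung $\Sigma$ such that $\Sigma\cup T_i$ is a piece, and weight $0$ otherwise.
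\end{itemize}
The \emph{weight} $w(\gamma)$ is the largest weight of a lining of $\gamma$.
\end{definition}

Let $T$ be a tile with polygon $E\in\N$, written as a concatenation of $k\leq2$ pieces, and let $p\geq4$ be the least number of pieces needed for $\partial E$. If $j$ of the $k$ pieces each form a piece together with an adjacent rung, then $\partial E$ is a concatenation of $q+k-j$ pieces. Hence
\begin{equation}\label{tile}
\text{weight of } T\ \leq\ 3+k-p-j.
\end{equation}
So every tile has weight at most $1$, and at most $0$ if it is a piece. It also follows that enlarging $\N$ never increases weights. Accordingly, upper bounds for weights are always understood to hold for some \emph{finite} set $\N$, which we enlarge freely. Finally, forgetting a hinge can only increase the weights of tiles, so that $w(\alpha\beta)\leq w(\alpha)+w(\beta)$ when $\alpha$ and $\beta$ meet at a straight turn.

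\begin{definition}
A \emph{barrier} is an admissible path $\omega$ of weight at most $-1$, whose initial subpaths have weight at most $0$, and all of whose subpaths have weight at most $1$. It is \emph{periodic} if, for some $g\in G$, it is followed by $g\omega$ through a straight turn.
\end{definition}

Recall that a subset is \emph{contracting} if the balls disjoint from it have uniformly bounded nearest-point projections. An isometry $g$ is \emph{WPD} if, for every $r$ and every point $o$, there is an $n$ such that only finitely many elements of $G$ move both $o$ and $g^no$ by at most $r$. This section is devoted to the following criterion.

\begin{thm}\label{criterion}
If $\omega$ is a periodic barrier, then the corresponding element $g$ is a loxodromic WPD isometry of $Y$ with contracting orbits.
\end{thm}

Let $\gamma$ be the concatenation of the \emph{periods} $g^i\omega$, $i\in\mathbb{Z}$. We may suppose that every polygon of the finite set attached to $\omega$ contains an edge of $\omega$, and we now let $\N$ be the union of its $\langle g\rangle$-translates. For every finite subpath $\gamma'$ containing $m\geq0$ periods,
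\begin{equation}\label{periods}
w(\gamma')\leq 1-m.
\end{equation}
If $\gamma'$ is read along the boundary of a disc, a \emph{carrier face} is a face which has an edge in $\gamma'$ and maps to a polygon of $\N$.

\begin{lemma}\label{curvature}
Let $\gamma'$ be read along an embedded boundary path of a disc $D$, and suppose that the intersection of each face with this path is empty or connected. Then $D$ can be marked so that the interior vertices of $\gamma'$ and the carrier faces have total curvature at most $w(\gamma')$.
\end{lemma}

\noindent\textbf{Proof.} The faces along $\gamma'$ define a lining, whose hinges are the junctions of degree three. Take a standard marking with bends at the endpoints of $\gamma'$, one bend inside each tile which is not a piece, and none inside the other tiles. The choices on the rest of $\partial D$ are arbitrary. The curvature of each junction is at most its weight. A carrier face and the interior vertices of its tile contribute together $3-q'$, where $q'$ is the number of its other sides, and this is at most the weight of the tile.

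Now let $T$ be a tile of weight $-1$ in a face $E$ which is not a carrier face. Then $E$ shares with a carrier face a side $\sigma$, starting at an end of $T$, such that $\sigma\cup T$ is a piece. Remove the bend of $E$ between $\sigma$ and $T$, which lowers the curvature of this vertex by one. The other end of $\sigma$ is not on $\gamma'$, since otherwise the carrier face would be bounded by $\sigma$ and its tile, contradicting $C(4)$. So these removals can be performed simultaneously. $\square$

\begin{lemma}\label{connected}
The path $\gamma$ is embedded, and its intersection with a polygon is empty or connected. Moreover, the hypothesis on faces in Lemma \ref{curvature} always holds.
\end{lemma}

\noindent\textbf{Proof.} Suppose that a boundary path of a disc joins two vertices of a face and maps to an arc of the corresponding polygon. Then it lies on this face. Otherwise, this path and the arc of the face having the same image would enclose faces which could be discarded. So the second assertion follows from the first.

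A subpath of $\gamma$ contained in a polygon lies in a segment, so it is not closed. Thus, if the first assertion fails, there is a shortest subpath $\gamma'$ whose endpoints lie in a polygon $E$ not containing it. It is embedded, since removing the first edge of a closed subpath gives another subpath of this kind, and its interior is disjoint from $E$. No polygon $E'$ contains $\gamma'$, since $\partial E'$ would be the union of $\gamma'$ and $E\cap E'$, contradicting $C(4)$.

Among all choices of $E$, of an arc $a$ of $E$ joining the endpoints of $\gamma'$, and of a disc $D$ bounded by $\gamma'\cup a$, take one of least area. No face contains both endpoints of $\gamma'$, as it would cut off a smaller disc. By the minimality of $\gamma'$ and the first paragraph, Lemma \ref{curvature} applies. No face along $a$ maps to $E$, as we could remove it and use the other arc of $E$. So the total curvature is at most $w(\gamma')+2\leq3$, contradicting Fact \ref{GB}. $\square$

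\begin{lemma}\label{lox}
The element $g$ is loxodromic in $Y$.
\end{lemma}

\noindent\textbf{Proof.} Let $\delta$ be a concatenation of $k$ pieces with endpoints on $\gamma$, which we may suppose embedded. By Lemma \ref{connected} and $C(4)$, a piece meeting $\gamma$ does so in a subpath of a segment. So $\delta$ consists of at most $k$ such subpaths and of at most $k$ excursions away from $\gamma$. The excursions are made of $k_j$ pieces, with $\sum k_j\leq 2k$. Each of them forms a simple loop with a subpath of $\gamma$. If this subpath contains $m_j$ periods, then Lemma \ref{curvature} and (\ref{periods}) give $4\leq(1-m_j)+(k_j+1)$. Hence the number of periods between the endpoints of $\delta$ is bounded linearly in $k$. $\square$

\medskip
In the next proof, pushing a geodesic across a strip of faces is a familiar device; compare \cite{GSh}.

\begin{lemma}\label{contr}
The orbits of $g$ in $Y$ are contracting.
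\end{lemma}

\noindent\textbf{Proof.} Let $K\geq1$ be such that the polygons of $\N$ lie in the $K$-neighbourhood of $\gamma$. Let $x,y$ be vertices with $d(x,y)\leq d(x,\gamma)-K-2$, and let $x_0,y_0$ be nearest vertices on $\gamma$. It suffices to bound $d(x_0,y_0)$ uniformly. Indeed, the projection onto $\gamma$ is then coarsely Lipschitz, so that $\gamma$ is contracting, and so is any set at finite Hausdorff distance from it.

Call \emph{geodesic} a path of $X$ written as a concatenation of the least possible number of pieces. Let $c$ consist of the first $K+2$ pieces of an embedded geodesic from $x_0$ to $x$, and let $x_1$ be its endpoint. Only the first piece of $c$ can meet $\gamma$. So, moving $x_0$ by at most one, we may suppose that $c\cap\gamma=\{x_0\}$. Define $c'$ and $y_1$ similarly. Let $\gamma'$ be the subpath between $x_0$ and $y_0$, and suppose that it contains $m\geq1$ periods.

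Any geodesics $\delta_1,\delta_2,\delta_3$ from $x_1$ to $x$, from $x$ to $y$ and from $y$ to $y_1$ are disjoint from $\gamma$ and from the polygons of $\N$. Choose them, together with a diagram $D$ bounded by $\gamma',c,\delta_1,\delta_2,\delta_3,c'$, so as to minimise first the area and then the boundary length. Each of these six paths is embedded in $D$, and the last five avoid the interior of $\gamma'$. So $\gamma'$ lies on the boundary of a maximal subdisc $D_0$, and the rest of $\partial D_0$ consists of at most one subpath of each of the other five. Let $\delta$ be the part of $\partial D_0$ coming from $\delta_1\delta_2\delta_3$.

\medskip\noindent
\underline{Claim.} Let $\delta'\subset\delta_i$ be a boundary path of a subdisc of $D_0$, whose intersection with each face of the subdisc is empty or connected. Take a marking with bends at the endpoints of $\delta'$, which is standard or obtained from Lemma \ref{curvature}. Then the interior vertices of $\delta'$ and the faces along it have total curvature at most $1$.

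\medskip
Let $E_1,\ldots,E_n$ be the successive faces having an edge in $\delta'$, and let $q_l$ be the number of sides of $E_l$ outside $\delta'$. The face $E_l$ and the interior vertices of $E_l\cap\delta'$ contribute $3-q_l$. A vertex between two faces contributes $3$ minus its degree. So, if the claim fails, there are indices $a\leq b$ for which one of the following holds:
\begin{itemize}
\item $a=b$ and $q_a=1$;
\item $a<b$, $q_a=q_b=2$, $q_l=3$ for $a<l<b$, and the vertices of $\delta'$ between consecutive faces among $E_a,\ldots,E_b$ have degree three.
\end{itemize}
In the second case, consecutive faces share a whole side, because none of them is a carrier face. In both cases, removing $E_a,\ldots,E_b$ replaces a subpath of $\delta_i$ with $b-a+1$ sides. This subpath contains at least $b-a+1$ entire pieces of $\delta_i$. Indeed, $E_l\cap\delta'$ requires at least $4-q_l$ pieces, and a vertex of degree three cannot be interior to a piece. We obtain a new geodesic and a smaller diagram, a contradiction. The claim is proved.

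No face meets some $\delta_i\cap\partial D_0$ in a disconnected set. Otherwise, an innermost subdisc cut off by such a face would have total curvature at most $1+2$, by the claim. Consequently, whenever a face cuts off from $\gamma'$ a subdisc along $\delta$, this subdisc contains in the interior of its boundary path on $\delta$ a transition between two of the $\delta_i$. So there are at most two maximal such subdiscs, and we remove them.

Now $\delta$ has become a path met by each face in an empty or connected set. It consists of at most three paths as in the claim, and of the intersections with at most two exceptional faces, each contributing at most $2$. With Lemma \ref{curvature}, we get $4\leq(1-m)+7+2(K+3)$, which bounds $m$. $\square$

\medskip\noindent
\textbf{Proof of Theorem \ref{criterion}.} It remains to prove that $g$ is WPD. For a finite subpath $\gamma'$ of $\gamma$, let $N(\gamma')$ be the union of $\gamma'$ and of the polygons of $\N$ having an edge in it. This is a finite subcomplex, since $g$ is loxodromic.

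We claim that for every $r$ there is an $L$ with the following property. Let $\gamma_1,\gamma_2\subset\gamma$ and $h\in G$. If the endpoints of $\gamma_1$ are at distance at least $L$ from each other, and within $r$ of those of $h\gamma_2$, then $N(\gamma_1)$ meets $hN(\gamma_2)$.

Indeed, suppose not, with $L>2r$. Join the corresponding endpoints by embedded paths made of at most $r$ pieces, and keep minimal subpaths connecting $\gamma_1$ to $h\gamma_2$. We get a simple loop, whose part in $\gamma_1$ has endpoints at distance at least $L-2r$ and contains, say, $m$ periods. In a disc bounded by this loop, the carrier faces of either side do not touch the other side. So Lemma \ref{curvature} applies to both sides at once, using $h\N$ for the second one. This gives $4\leq(1-m)+1+2(r+1)$, which bounds $L$.

Now fix $r$ and a vertex $o\in\gamma$, and let $\gamma^n$ be the subpath from $o$ to $g^no$. Contracting quasi-geodesics are Morse. So there is an $r'$, independent of $n$, such that $h\gamma^n$ is within Hausdorff distance $r'$ of $\gamma^n$ whenever $h$ moves $o$ and $g^no$ by at most $r$. For $n$ large, the claim for $r'$ applies to two subpaths $\gamma_1,\gamma_1'$ of $\gamma^n$ with $N(\gamma_1)\cap N(\gamma_1')=\emptyset$. Hence every such $h$ sends two distinct vertices of the finite complex $N(\gamma^n)$ into $N(\gamma^n)$. By Lemma \ref{stab}, there are finitely many possibilities for $h$. $\square$

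\section{Recurrence}\label{recurrence}

A turn is \emph{neutral} if it is straight, multiple or blunt. A non-empty $G$-invariant set $C$ of oriented edges is \emph{closed} if $u\in C$ whenever $e\in C$ and $eu$ is neutral. A \emph{class} is a minimal closed set. Thus any edge of a class leads, through neutral turns, to a translate of any other. A class $C$ is \emph{symmetric} if $C=\bar C$ and \emph{oriented} if $C\cap\bar C=\emptyset$.

A multiple corner is \emph{regular} if each of its two edges lies in exactly one polygon which does not contain the other. The simple corners of a polygon, if there are any, cut its boundary into \emph{runs}. A path in the boundary of a polygon is \emph{rigid} if it is not a piece but all its non-trivial proper subpaths are. The goal of this section is:

\begin{prop}\label{rec}
Every oriented edge leads to a translate of itself through a non-empty sequence of straight turns. Every oriented edge belongs to a class, and every class is symmetric or oriented. If $C$ is an oriented class, then each endpoint $v$ of an edge of $C$ has one of the following types.
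\begin{itemize}
\item[(1)] The link is complete bipartite. One of its parts consists of two edges, an edge of $C$ ending at $v$ and an edge of $C$ starting at $v$. All the corners at $v$ are simple.
\item[(2)] The link is a $4$-cycle. It consists of two adjacent edges of $C$ ending at $v$ and two adjacent edges of $C$ starting at $v$. Each of these two pairs forms a simple corner.
\end{itemize}
Moreover, the multiple corners in $C$ are regular, and the runs in $C$ are single edges or are rigid.
\end{prop}

We need two lemmas, the first of which will serve again in Section \ref{rigidity}.

\begin{lemma}\label{lines}
Let $\ell$ be a maximal oriented path, of length at least two, all of whose turns are multiple corners. Suppose that these corners are regular, and that every run contained in $\ell$ ends, in the direction of $\ell$, at a sharp corner. Then $\ell$ is bi-infinite, and every polygon containing an edge of $\ell$ has a simple corner. For some $k\geq3$, the runs containing an edge of $\ell$ are exactly its subpaths of length $k$, and they are rigid.
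\end{lemma}

\noindent\textbf{Proof.} By regularity and maximality, a run containing an edge of $\ell$ is contained in $\ell$. Let $A$ be such a run, of length at least two, with last edge $e$. By sharpness, the boundary of its polygon is $P'Peu$, where $P',P$ are pieces and $u$ is an edge. Then $Pe\subset A$, and $Pe$ is not a piece by $C(4)$. So $A$ is not contained in another polygon.

A polygon along $\ell$ without simple corners would contain all of $\ell$, hence a run of length at least two of another polygon. If $\ell$ had an endpoint, two polygons containing the nearest corner would have nested runs. Both are excluded. So we can index the vertices of $\ell$ by $\mathbb{Z}$. By regularity, exactly one run $A_i$ ends at $i$, and exactly one starts there.

Suppose that $A_{i+1}$ has length at least two, and take $Pe$ as above. Since the corner at $i$ is multiple, $P$ has length at least two. A second polygon containing $P$ does not contain $e$, so $P\subset A_i$. As runs of length at least two occur arbitrarily far along $\ell$, all the $A_i$ have length at least two, and none contains another. The map sending $i$ to the initial vertex of $A_i$ is therefore an increasing bijection of $\mathbb{Z}$. So the runs have a common length $k$, and $k\geq3$ because the corners are multiple. Each non-trivial proper subpath of a run lies in two runs. $\square$

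\begin{lemma}\label{sharp}
Suppose that $\partial F$ is a concatenation of four pieces. If each of the two runs at a simple corner of $F$ is a single edge or is rigid, then this corner is sharp.
\end{lemma}

\noindent\textbf{Proof.} Each run is a union of some of the four pieces. By $C(4)$, a rigid run uses exactly two of them, and their common endpoint can be moved to any of its interior vertices. So we may suppose that the two edges of the corner are among the four pieces. $\square$

\medskip\noindent
\textbf{Proof of Proposition \ref{rec}.} As there are finitely many orbits, every oriented edge leads to a class. To see that it belongs to a class, it suffices to show that every class $C$ is also closed backwards. If $C$ contains both $e$ and $\bar e$, then any $u\in C$ leads to a translate of $e$, so $\bar e$ leads to a translate of $\bar u$. Thus $C=\bar C$, and $C$ is closed backwards. From now on, suppose that $C\cap\bar C=\emptyset$.

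Let $v$ be an endpoint of an edge of $C$. Let $I_v$ and $O_v$ be the sets of edges of $C$ ending and starting at $v$. They are disjoint non-empty sets of vertices of the link. Any vertex of the link which is distinct from and non-adjacent to some element of $I_v$ belongs to $O_v$. So $I_v$ is a single vertex or a pair of adjacent vertices, and in the latter case $O_v$ contains all the others. In both cases, $|O_v|\geq|I_v|$ and $\mathrm{stab}(v)$ is finite, so that $v$ has finite valence. For any $G$-invariant function $\mu$ on edges,
\begin{equation}\label{mass}
\sum_v\frac{1}{|\mathrm{stab}(v)|}\sum_{e\in I_v}\mu(e)=\sum_{e\in G\backslash C}\frac{\mu(e)}{|\mathrm{stab}(e)|}=\sum_v\frac{1}{|\mathrm{stab}(v)|}\sum_{e\in O_v}\mu(e),
\end{equation}
where $v$ ranges over representatives of the orbits of these vertices. Taking $\mu=1$ gives $|O_v|=|I_v|$ for every $v$.

If $I_v=\{e\}$ and $O_v=\{u\}$, the other vertices of the link are adjacent to $e$, hence pairwise non-adjacent, hence adjacent to $u$. If $|I_v|=2$, the link is a $4$-cycle. So the links are as in (1) and (2), and $C$ is closed backwards under straight turns. Up to this point, the argument applies equally if ``neutral'' is replaced with ``straight''. This proves the first assertion of the proposition.

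Since $C$ is closed, the corners containing the incoming edge in type (1) are sharp, and so is the corner between the two incoming edges in type (2). Choose finitely many orbits of polygons containing each corner at our vertices, and containing it at least twice if it is multiple. Let $\mu(\cdot)$ count the chosen polygons containing an edge or a corner. It is finite because edge-stabilisers are finite. Then $\sum_{O_v}\mu-\sum_{I_v}\mu$ is equal
\begin{itemize}
\item in type (1), to the sum of the $\mu(c)-1$ over the corners $c$ containing the outgoing edge;
\item in type (2), to $2(\mu(c)-1)$, where $c$ is the corner between the outgoing edges.
\end{itemize}
By (\ref{mass}), all these corners $c$ are simple. This proves (1) and (2). It follows that the multiple corners in $C$ are regular, and that $C$ is closed backwards under multiple turns.

Consider a maximal path of multiple corners in $C$, and a run in it with last edge $e$. The run ends at a sharp corner. This is clear at a vertex of type (1). At a vertex of type (2), $e$ lies in two corners, one of which is sharp, and the other is multiple because $e$ lies in at least three polygons. By Lemma \ref{lines}, the runs in $C$ are single edges or are rigid.

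Finally, suppose that $eu$ is a blunt corner of a polygon $F$, with $u\in C$ and $e\notin C$. Following $\partial F$ from $u$ to $e$, we must meet a sharp corner, so $\partial F$ is a concatenation of four pieces. The run starting with $u$ lies in $C$. In type (1), $e$ lies in only two polygons, so it is a run. In type (2), $\bar e\in C$. In both cases Lemma \ref{sharp} shows that $eu$ is sharp, a contradiction. $\square$

\section{Constructing barriers}\label{barriers}

Say that an edge is \emph{symmetric} if its class is, and that a vertex is \emph{symmetric} if all the edges containing it are.

\begin{definition}
Let $F$ be a polygon, and $P$ a piece starting at a vertex $v\in F$ with first edge not in $F$. A \emph{successor of $F$ along $P$} is a polygon $H\supset P$, sharing an edge with $F$ at $v$, such that $(F\cap H)\cup P$ is not a piece.
\end{definition}

There is at most one successor. Indeed, the first edge of $P$ is adjacent to at most one edge of $F$ at $v$, so two successors would have nested intersections with $F$.

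\begin{definition}
A \emph{hook at $v$} is a path $PA$ turning straight at $v$, where $P$ is a piece ending at $v$, and $A$ is an arc of a polygon $F$ which is not a piece but whose non-trivial proper initial subpaths are. The hook is \emph{flat} if $F$ has a successor $H$ along $\bar P$ and if, setting $\Sigma=F\cap H$,
\begin{itemize}
\item the complement of $\Sigma\cup P$ in $\partial H$ is a concatenation of two pieces;
\item the complement of $\Sigma\cup A$ in $\partial F$ is a piece.
\end{itemize}
\end{definition}

In this section, we prove:

\begin{thm}\label{construction}
If $X$ contains a blunt corner, or a non-flat hook at a symmetric vertex, then it contains a periodic barrier.
\end{thm}

The idea is that, after a non-flat hook, only one polygon can end a lining of weight $0$. This property survives along many extensions of the path, and we join two of them whose polygons do not fit together.

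\begin{definition}
Let $\alpha$ be an admissible path and $S$ a polygon containing its last edge. The pair $(\alpha,S)$ is \emph{$c$-bounded} if every lining of $\alpha$ has weight at most $c$, and at most $c-1$ unless its last polygon is $S$. It is \emph{guided} if
\begin{itemize}
\item $(\alpha,S)$ is $0$-bounded, and $(\beta,S)$ is $1$-bounded for every terminal subpath $\beta$;
\item the initial subpaths of $\alpha$ have weight at most $0$, and all its subpaths have weight at most $1$.
\end{itemize}
\end{definition}

We always include $S$ in $\N$, as well as the successors which appear below.

\begin{lemma}\label{seed}
If $PA$ is a non-flat hook, with $A\subset F$, then $(PA,F)$ is guided.
\end{lemma}

\noindent\textbf{Proof.} In a lining of a subpath, a tile of positive weight contains the last edge of $A$ and has polygon $F$. So we only have to exclude a lining of $PA$ of weight $1$. Such a lining has two tiles $P$ and $A$, of weights $0$ and $1$, joined by a hinge. The polygon of $P$ must be the successor of $F$ along $\bar P$, so it lies in $\N$. The two weights then say that $q=3$ for $P$ and $q=2$ for $A$. With $C(4)$, this means that the hook is flat. $\square$

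\begin{lemma}\label{extend}
Let $(\alpha,S)$ be guided, and let $Q$ follow $\alpha$ through a straight turn.
\begin{itemize}
\item[(i)] If $Q$ is a piece, then $(\alpha Q,S')$ is guided, where $S'$ is the successor of $S$ along $Q$ if there is one, and any polygon containing $Q$ otherwise.
\item[(ii)] Let $Q=eu$ be a simple corner of a polygon $S'$. If $Q$ is blunt, or if $S'$ is not the successor of $S$ along $e$, then $(\alpha Q,S')$ is guided.
\end{itemize}
\end{lemma}

\noindent\textbf{Proof.} The non-trivial proper subpaths of $Q$ are pieces, and $(Q,S')$ is $1$-bounded. So it suffices to prove that $(\beta Q,S')$ is $c$-bounded whenever $\beta$ is a terminal subpath of $\alpha$ with $(\beta,S)$ $c$-bounded. A lining which splits $Q$ has weight at most $c-1$, so suppose that $Q$ is a tile. Say that the junction before $Q$ is \emph{tight} if it is a hinge and the preceding polygon is $S$. The path $\beta$ and this junction contribute at most $c$, and at most $c-1$ unless the junction is tight.

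In (i), the tile $Q$ has weight at most $0$. It has weight at most $-1$ if the junction is tight and its polygon is not the successor. In (ii), the polygon of $Q$ is $S'$. Its weight is at most $1$, and at most $0$ if $Q$ is blunt. If the junction is tight and $S'$ is not the successor along $e$, then $(S\cap S')\cup e$ is a piece, so the weight is at most $0$ by (\ref{tile}). $\square$

\medskip
Fix a guided path $\alpha_0$. An oriented edge is \emph{reachable} if it follows, through a straight turn, a guided path whose first edge is a translate of that of $\alpha_0$.

\begin{lemma}\label{reach}
The reachable edges form a union of classes. This union contains the last edge of $\alpha_0$, and at least one orientation of every edge of $X$.
\end{lemma}

\noindent\textbf{Proof.} By Proposition \ref{rec} and Lemma \ref{extend}(i), a guided path can be continued through straight turns up to a translate of its last edge. So the last edge of any guided path under consideration is reachable. By Lemma \ref{extend}, the set of reachable edges is closed, hence is a union of classes.

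Let $e$ be reachable by means of $(\alpha,S)$, and let $v$ be its terminal vertex. Take $(\alpha e,S')$ as in Lemma \ref{extend}(i), and let $t$ be the other edge of $S'$ at $v$. By Lemma \ref{extend}, every edge at $v$ other than $e$ and $t$ is reachable when oriented away from $v$. One of them is not adjacent to $t$, so $t$ oriented towards $v$ lies in a reachable class. Thus every edge at $v$ has a reachable orientation. The initial vertex of a reachable edge is also the terminal vertex of one, so we conclude by connectedness. $\square$

\begin{lemma}\label{close}
A barrier whose first and last edges lie in the same class extends to a periodic barrier.
\end{lemma}

\noindent\textbf{Proof.} Join the last edge to a translate of the first through neutral turns. By Proposition \ref{rec}, we can insert straight turns so that the first and last turns are straight and no two corners share an edge. The path added between these two edges is then admissible, and its segments are edges, multiple corners and blunt corners. So all its subpaths have weight at most $0$. $\square$

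\begin{lemma}\label{join}
If there exist a symmetric vertex and a guided path whose first edge is symmetric, then there exists a periodic barrier.
\end{lemma}

\noindent\textbf{Proof.} Let $\alpha_0$ be this path and $v$ this vertex, and orient the edges at $v$ towards $v$. By Lemma \ref{reach}, each such edge $e$ is reachable, by means of some $(\alpha_e,S_e)$. Take $(\alpha_ee,S'_e)$ as in Lemma \ref{extend}(i), and let $t(e)$ be the other edge of $S'_e$ at $v$. We will find $e\neq u$ such that
$$\omega=\alpha_e\,e\,\bar u\,\bar\alpha_u$$
is a barrier. Its first and last edges lie in the same symmetric class, so Lemma \ref{close} will conclude.

\medskip\noindent
\underline{Case 1:} there are distinct non-adjacent $e,u$ with $t(e)\neq t(u)$. Then $S'_e$ and $S'_u$ cannot be hinged at $v$. So, if $\beta$ and $\beta'$ are terminal subpaths of $\alpha_ee$ and $\alpha_uu$ which are $c$-bounded and $c'$-bounded, we have $w(\beta\bar\beta')\leq c+c'-1$. It follows that $\omega$ is a barrier.

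\medskip\noindent
\underline{Case 2:} there is no such pair. Choose any $e_0$, then a neighbour $u\neq t(e_0)$ of $e_0$, then a neighbour $e\neq t(u)$ of $u$. As $e$ and $e_0$ are equal or non-adjacent, $t(e)=t(e_0)\neq u$. Therefore a polygon containing the corner $Q=e\bar u$ is neither the successor of $S_e$ along $e$ nor that of $S_u$ along $u$. By Lemma \ref{extend}, $\alpha_eQ$ and $\alpha_u\bar Q$ are guided. So it suffices to prove that $w(\beta Q\bar\beta')\leq c+c'-1$, for terminal subpaths $\beta,\beta'$ of $\alpha_e,\alpha_u$ which are $c$-bounded and $c'$-bounded.

This bound is clear for a lining which splits $Q$. Otherwise, let $E$ be the polygon of the tile $Q$. Let $j$ be the number of its ends which are tight, that is, hinged to $S_e$ or $S_u$ respectively. The rest of the lining contributes at most $c+c'-(2-j)$. If $E\in\N$, then $Q$ has weight at most $1-j$ by (\ref{tile}). If $E\notin\N$, then $Q$ is a piece and has weight at most $0$. If moreover $j=2$, its weight is $-1$, because the successor of $S_e$ along $Q$, if any, lies in $\N$. The bound follows in each case. $\square$

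\medskip\noindent
\textbf{Proof of Theorem \ref{construction}.} All the edges of a piece lie in the same class. So a non-flat hook at a symmetric vertex starts with a symmetric edge, and Lemmas \ref{seed} and \ref{join} apply.

Now let $eu$ be a blunt corner of a polygon $F$, at a vertex $v$. Choose an edge $P$ such that $Pe$ is straight. Then $\alpha_0=Peu$ is a non-flat hook, whose three edges lie in a class $C$. Every other edge at $v$ is non-adjacent to $e$ or to $u$. So, if $C$ is symmetric, $v$ is symmetric and we are done.

Suppose that $C$ is oriented. By Proposition \ref{rec} and Lemma \ref{sharp}, $\partial F$ requires at least five pieces. The edge $e$ is reachable, by means of some $(\alpha,S)$. If $F$ is the successor of $S$ along $e$, then $(\alpha e,F)$ is guided, and the tile $e$ in $F$ has weight at most $-1$ by (\ref{tile}). Hence $w(\alpha e)\leq-1$. Otherwise, consider the guided pair $(\alpha eu,F)$. By (\ref{tile}), the tile $eu$ has weight at most $0$, and at most $-1$ if it is hinged to $S$. Hence $w(\alpha eu)\leq-1$. In both cases we have a barrier with first and last edges in $C$, and Lemma \ref{close} applies. $\square$

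\section{Complexes without periodic barriers}\label{rigidity}

We now prove Theorem \ref{rank}. By Theorem \ref{criterion}, we may suppose throughout this section that there is no periodic barrier. By Theorem \ref{construction}, all simple corners are sharp and all hooks at symmetric vertices are flat. The main step is:

\begin{prop}\label{local}
Every link of $X$ is complete bipartite, and every multiple corner is regular.
\end{prop}

Two distinct vertices of a polygon $F$ are \emph{opposite} if neither arc between them is a piece. By $C(4)$, the other end of a shortest arc from a vertex $v$ which is not a piece is opposite to $v$. A piece of $F$ is \emph{long in $F$} if no vertex of $F$ is opposite to both its endpoints. A vertex opposite to both endpoints of a piece is opposite to all its vertices, so a piece containing a long piece is long.

\begin{lemma}\label{onelong}
A piece of $F$ contains at most one edge which is long in $F$.
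\end{lemma}

\noindent\textbf{Proof.} Otherwise, this piece is a concatenation of two long pieces $[x,y]$ and $[y,z]$. A vertex opposite to $y$ is joined to each of $x$ and $z$ by a piece avoiding $y$. So $\partial F$ is a concatenation of three pieces. $\square$

\begin{lemma}\label{succ}
Let $v$ be a symmetric vertex of a polygon $F$, and $P$ a piece starting at $v$ with first edge not in $F$. Then $F$ has a successor $H$ along $P$. The piece $F\cap H$ is long in $F$, and the complement of $(F\cap H)\cup P$ in $\partial H$ is a concatenation of two pieces.
\end{lemma}

\noindent\textbf{Proof.} The first edge of $P$ is non-adjacent to an edge of $F$ at $v$. Starting along this edge, let $A$ be the shortest arc of $F$ which is not a piece. The hook $\bar PA$ is flat, which gives $H$ and the last assertion. Write $F\cap H=[v,m]$. The vertices of $A$ other than the last one lie in a piece of $F$ with $v$, and by flatness all the other vertices of $F$ lie in a piece of $F$ with $m$. $\square$

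\begin{lemma}\label{long}
If two polygons $E,F$ intersect in a piece $[a,b]$, and $a$ is symmetric, then $[a,b]$ is long in both.
\end{lemma}

\noindent\textbf{Proof.} Lemma \ref{succ} and the uniqueness of successors give the following.
\begin{itemize}
\item[$(*)$] Let $E'\cap H=[a,b]$. If $H$ contains a piece $P$, starting at $a$ away from $b$, such that $P\cup[a,b]$ is not a piece, then $[a,b]$ is long in $E'$.
\end{itemize}
Such a piece $P$ exists if $[a,b]$ is long in $H$: join $a$ to a vertex opposite to $b$. So, if the lemma fails, $[a,b]$ is long in neither $E$ nor $F$.

Let $s$ and $s'$ be the edges of $E$ and $F$ at $a$ outside $[a,b]$, and let $K$ be the successor of $F$ along $s$. Since $s$ is adjacent to the first edge of $[a,b]$, the piece $K\cap F$ starts with this edge. It is long in $F$, so it contains $[a,b]$ strictly. Thus $K$ and $E$ both contain $s\cup[a,b]$, and leave $b$ through different edges.

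By Lemma \ref{succ}, $\partial K$ consists of $s$, of $K\cap F$, and of two further pieces meeting at a vertex $z$. Each arc of $K$ between $z$ and $a$, or between $z$ and $b$, is a concatenation of two pieces, since $s\cup[a,b]$ is a piece. By $C(4)$, $z$ is opposite to both $a$ and $b$. So $[a,b]$ is not long in $K$ either.

Finally, let $F'$ be a polygon containing $s'$ but not the first edge of $[a,b]$, and let $H$ be its successor along $[a,b]$. Then $H$ contains $s'$, so it does not contain $s$. Hence it meets one of $E,K$ in exactly $[a,b]$. Applying $(*)$ with $P=F'\cap H$, we find that $[a,b]$ is long in $E$ or in $K$, a contradiction. $\square$

\medskip\noindent
\textbf{Proof of Proposition \ref{local}.} Proposition \ref{rec} deals with the vertices which are not symmetric and with the corners in oriented classes. In the link of a symmetric vertex, Lemma \ref{succ} shows that every vertex is adjacent to an endpoint of every edge. A triangle-free graph with this property is complete bipartite.

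Call an edge \emph{thick} if it is symmetric and belongs to a multiple corner. It lies in at least three polygons, so its endpoints are symmetric by Proposition \ref{rec}. Let $e$ be a thick edge which is not long in a polygon $E \supset e$, and let $e^-,e^+$ be its neighbours in $\partial E$. By Lemma \ref{long}, every polygon containing $e$ contains $e^-$ or $e^+$. Some polygon $E'$ contains $e$ but not $e^-$, so it contains $e^+$. Any polygon containing $e$ but not $e^+$ then meets $E'$ in exactly $e$. Using Lemma \ref{long} again, we get:
\begin{itemize}
\item[$(**)$] every polygon containing $e$ but not $e^+$ contains $e^-$, and $e$ is long in it.
\end{itemize}

Suppose that two polygons meet in a path made of at least two thick edges. By $(**)$, each of the two extreme edges is long in one of the polygons. By Lemma \ref{onelong}, no edge of the path is long in both.

Now let $eu$ be a multiple corner in a symmetric class. By the previous paragraph, $e$ is not long in some polygon containing $eu$. Two polygons containing $e$ but not $u$ would both contain $e^-e$, with $e$ long in both, by $(**)$. This is impossible, so there is exactly one such polygon. The same holds for $u$. $\square$

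\medskip\noindent
\textbf{Proof of Theorem \ref{rank}.} Suppose first that there is no multiple corner. Then the pieces are the edges, and all polygons are squares since their corners are sharp. A simply connected square complex whose links are complete bipartite graphs is a product of two trees \cite{Wise}. These trees have no leaves, because $X$ is essential.

From now on, suppose that there is a multiple corner. Lemma \ref{lines} applies to every maximal path of multiple corners. So every run is a single edge or is rigid of length at least three. Every polygon has a sharp corner, so its boundary is made of four pieces. Call \emph{half} of a polygon a rigid run, or a union of two consecutive runs of length one. A half lies in a unique polygon, and the complementary arc is again a half.

A \emph{seam of width $k\geq2$} is a bi-infinite path whose subpaths of length $k$ are halves, and such that the polygons containing any one of its edges are exactly those of the $k$ halves through this edge. The maximal paths of multiple corners are the seams of width at least three.

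Let $\ell$ be a seam of width $k$, and $v$ one of its vertices. Each of the two edges of $\ell$ at $v$ has just one further neighbour in the link. These neighbours $a^-,a^+$ come from the polygons whose halves end and start at $v$. As the link is complete bipartite, it is a $4$-cycle, in which $a^-$ and $a^+$ are adjacent. There are $k$ ways of cutting $\ell$ into consecutive subpaths of length $k$, and each gives a sequence of polygons which we call a \emph{strip} of $\ell$. The complementary halves of a strip form a path $\ell'$. We claim that $\ell'$ is a seam, having the given strip among its strips.

\medskip\noindent
\underline{Case 1:} one of the complementary halves is a rigid run. It lies in a seam of width $k'\geq3$. At its endpoint $v$, with the notation above, this seam continues from $a^-$ through a multiple corner, hence into $a^+$. Its next $k'$ edges form a half of the polygon containing $a^+$ but not $a^-$, which is the next polygon of the strip. By induction in both directions, this seam is $\ell'$.

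\medskip\noindent
\underline{Case 2:} all the edges of $\ell'$ are runs. By Lemma \ref{lines}, they belong to no multiple corner. So each corner $a^-a^+$ is a half, and each edge of $\ell'$ lies in exactly two polygons. Thus $\ell'$ is a seam of width two.

\medskip
Now start with a line mapping to a seam of width at least three, and glue to it a copy of each of its strips. Along the other side of each strip, glue the remaining strips of the corresponding seam, and iterate. In the resulting complex, each vertex lies on two lines, and the edges and polygons around it correspond bijectively to those around its image in $X$. So we have constructed a covering of $X$, hence $X$ itself.

Let $T$ be the tree whose vertices are these lines and whose edges are the strips. It is locally finite and has no leaves. The family of lines contains all the seams of width at least three and is determined by any one of them. So it is $G$-invariant, and $G$ acts on $T$.

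Orient the lines so that the two sides of each strip agree. Let $h$ be a function on vertices which increases by $1/k$ along each edge of a line of width $k$. It exists because each half has height one, and $G$ preserves it up to isometries of $\mathbb{R}$. As there are finitely many widths, we may suppose that $h$ takes values in some $\frac1N\mathbb{Z}$, so $G$ acts on a simplicial line. Send a vertex $v$ to $(m,h(v))\in T\times\mathbb{R}$, where $m$ is the midpoint of the edge of $T$ joining the two lines through $v$. This map is equivariant and injective, and its image meets each line $\{m\}\times\mathbb{R}$ in a coset of $\mathbb{Z}$. The vertices of $X$ have valence four, hence finite stabilisers, and they fall into finitely many orbits. So the action on $T\times\mathbb{R}$ is geometric. $\square$

\begin{ex}
For $p,q\geq2$, the presentation $\langle a,b\mid a^p=b^q\rangle$ satisfies $C(4)$--$T(4)$. The cosets of $\langle a\rangle$ and $\langle b\rangle$ are seams of widths $p$ and $q$, and $T$ is the Bass--Serre tree of the amalgam. Unless $p=q=2$, the Cayley complex is not a square complex, so the second conclusion of Theorem \ref{rank} is needed.
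\end{ex}

\section{Application to small cancellation quotients}\label{applications}

To pass from contraction to acylindrical hyperbolicity, we use:

\begin{thm}\label{BBF}\emph{\cite[Theorem H]{BBF}, \cite[Theorem 1.2]{Osin}}
If a group acts on a geodesic metric space and contains a loxodromic WPD element with a contracting orbit, then it is virtually cyclic or acylindrically hyperbolic.
\end{thm}

\noindent
\textbf{Proof of Theorem \ref{actions}.} By Proposition \ref{reduction}, we may replace $X$ with an essential complex, which satisfies $C(5)$ if $X$ does. By Theorem \ref{BBF}, the hypothesis of Theorem \ref{rank} holds, and its conclusion gives the result. $\square$

\medskip\noindent
\textbf{Proof of Theorem \ref{groups}.} The Cayley complex, in which 2-cells with the same boundary are identified, is a simply connected $C(4)$--$T(4)$ polygonal complex. The group $G$ acts freely on its vertices, with finitely many orbits of edges. If neither (i) nor (ii) holds, Theorem \ref{actions} provides an action on a product of two unbounded trees with finite vertex-stabilisers and finitely many orbits of edges. This is (iii).

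The cases (i) and (ii) exclude each other by definition. A group as in (iii) is one-ended and has no Morse element, whereas acylindrically hyperbolic groups have some \cite{Sisto}. $\square$

\medskip\noindent
\textbf{Proof of Corollary \ref{infinite}.} In the cases (i) and (iii), $G$ is finitely presented. So the Cayley graph together with finitely many orbits of polygons is already simply connected. The boundary of any other polygon $E$ then bounds a disc in which no face maps to $E$. This disc has a standard marking with no bend of degree two, and hence no positive curvature, contradicting Fact \ref{GB}. So $R$ is finite. $\square$

\medskip
Finally, let $\Gamma=G_1\ast\cdots\ast G_n$, and let $T$ be the Bass--Serre tree of any finite tree of groups with trivial edge groups realising this decomposition. Let $R\subset\Gamma$ be a set of hyperbolic elements, stable under conjugation and inversion.

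\begin{definition}
A \emph{piece} is a non-trivial path of $T$ contained in the axes of two elements $r,r'\in R$ with $r'\neq r^{\pm1}$. The quotient $Q=\Gamma/\langle\langle R\rangle\rangle$ satisfies
\begin{itemize}
\item $C(p)$ if, for $r\in R$ and a vertex $x$ of its axis, $[x,rx]$ is never a concatenation of fewer than $p$ pieces;
\item $T(4)$ if there are no three edges at a vertex of $T$ such that any two of them lie on the axis of an element of $R$.
\end{itemize}
\end{definition}

\noindent
\textbf{Proof of Theorem \ref{freeproducts}.} The factors embed in $Q$, by the classical diagram argument over free products; see \cite[Section V.9]{LS} and \cite{Howie}. Namely, a least-area diagram killing a non-trivial element of a factor gives a reduced spherical diagram in which the corner labels around every vertex but one have trivial product. Erase the other vertices of degree two. Then all faces have at least four sides and all vertices but one have degree at least four, contradicting Euler's formula.

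Thus $N=\langle\langle R\rangle\rangle$ acts freely on $T$. Attach to the graph $T/N$ one 2-cell along $\mathrm{axis}(r)/\langle r\rangle$ for each $N$-conjugacy class of pairs $\{r,r^{-1}\}\subset R$. Since $R$ generates $N$, the resulting complex $X$ is simply connected. Its pieces and links lift to $T$, so it satisfies the same small cancellation conditions, and it is a polygonal complex by the remark following Proposition \ref{hoda}. The group $Q$ acts on $X$ with trivial edge-stabilisers and finitely many orbits of edges. The non-trivial vertex-stabilisers are the conjugates of the factors, so $Q$ fixes no vertex. We conclude by Theorem \ref{actions}. $\square$

\end{document}
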